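\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\rem}{\smallskip\noindent\textit{Remark:~}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fl}{\overline{\mathbb F}_l}
\newcommand{\OC}{\mathcal O}
\newcommand{\af}{\mathfrak a}
\newcommand{\bff}{\mathfrak b}
\newcommand{\jf}{\mathfrak j}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\rb}{\bar\rho}
\newcommand{\Vb}{\overline V}
\newcommand{\Lb}{\overline\Lambda}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
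\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Whittaker lattices and the local Langlands correspondence modulo $l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerton and Helm build their mod $l$ local Langlands correspondence for $GL_n(K)$ out of the $l$-adic lifts of a Galois representation $\rb$, and they conjecture that it also accounts for the special fibre of every family deforming $\rb$. We disprove this conjecture for every $p$-adic field $K$ and every $l\neq p$. For $l\geq5$ the counterexample lives over a power series ring in two variables. For trivial $\rb$ and large $l$ dividing $q-1$, we prove the conjecture and compute the correspondence in terms of diagonal coinvariants.

\smallskip\noindent\textsc{R\'esum\'e.}
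Nous r\'efutons, pour tout corps $p$-adique et tout $l\neq p$, la conjecture d'Emerton et Helm sur les fibres sp\'eciales de la correspondance de Langlands locale en famille. Pour la repr\'esentation triviale et $l$ grand divisant $q-1$, nous la d\'emontrons et d\'ecrivons leur correspondance modulo $l$ par les coinvariants diagonaux.
\end{abstract}

\subjclass[2020]{11S37, 22E50, 11F33, 05E10}
\keywords{Modular representations, stable lattices, Jacquet functors, local Langlands correspondence in families, diagonal coinvariants}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a $p$-adic field with residue field of cardinality $q$, let $l\neq p$ be a prime, and let $\rb$ be an $n$-dimensional representation of $\Gal_K$ over a finite field $k$ of characteristic $l$. To a deformation $\rho$ of $\rb$ over a reduced $l$-torsion free ring, the local Langlands correspondence in families \cite{EH,HM} attaches a lattice $\tilde\pi(\rho)$ in a representation of $GL_n(K)$, singled out by the fact that its reduction has generic cosocle. Emerton and Helm define $\bar\pi(\rb)$ as the smallest representation with generic socle whose contragredient maps onto the reduction of $\tilde\pi(\rho)$ whenever $\rho$ is a lift of $\rb$ to a \emph{discrete valuation ring}. They conjecture that this contragredient then maps onto $\tilde\pi(\rho)\otimes k$ for \emph{every} deformation $\rho$, cf.\ Conjecture \ref{conj}. In other words, the special fibre of a family should contain nothing that is not seen on some $l$-adic lift.

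We first show that \emph{this conjecture is false for every $K$ and every $l$}. Write $e$ for the order of $q$ modulo $l$ and $N$ for the largest power of $l$ dividing $q^e-1$. Precisely, cf.\ Theorem \ref{theo-main}, there is a counterexample as soon as
$$n\ \geq\ e\cdot\min(7,N+1).$$
For $N\geq4$, hence for all $l\geq5$, the base of the family is a ring $\OC_0[[t_1,t_2]]$, with $\OC_0$ an $l$-adic ring of integers. So the failure is caused neither by small primes nor by singularities of the base: it occurs for $GL_7(K)$ whenever $l$ divides $q-1$. When $l$ divides $q-1$ and $n>N$, one may even take $\rb$ trivial, the first case being $GL_3(\Q_3)$ with $l=2$.

The method has a parallel in Boyer's study \cite[\S3.2]{Bo} of the lattices of generalized Steinberg representations. His lattices are defined as images of induced lattices. He shows that their Jacquet modules are again lattices of the same kind, and reads their reduction modulo $l$ on the Levi subgroups. Here the Gelfand--Graev representation plays the part of the induced lattice, cf.\ \S\ref{para-cyclic}. From a Jacquet functor we extract an exact functor $D$ with values in modules over a ring in two variables $x,y$, which record Frobenius and tame inertia. In our examples there is an ideal $\jf$, depending only on $\rb$, with the following two properties:
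\begin{itemize}
\item on the special fibre of a suitable family, $D$ gives the cyclic module with annihilator $\jf$;
\item on the reduction of any lift, $D$ gives a module killed by $\jf$ and of dimension at most an integer $m$ depending only on $\rb$, cf.\ \S\ref{para-lifts}.
\end{itemize}
The conjecture would thus force $\jf$ to be an intersection of ideals of colength at most $m$. For
$$m=7,\qquad \jf=(x^3,x^2y,y^2)\cdot(x,y)^2,$$
it is not: the monomial $x^3y$ is outside $\jf$ but lies in all these ideals.

In \S\ref{para-trivial} we apply the same method to the trivial representation, when $l$ divides $q-1$ and lies outside a finite set of primes depending only on $n$. The conjecture then holds, and the minimal Jacquet module of $\bar\pi(\rb)^\vee\otimes\Fl$ is, cf.\ Theorem \ref{theo-trivial}, the ring of diagonal coinvariants
$$\Fl[x_1,y_1,\dots,x_n,y_n]\Big/\Bigl(\sum_i x_i^ay_i^b:\ a+b>0\Bigr),$$
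of dimension $(n+1)^{n-1}$. The irreducible constituents of $\bar\pi(\rb)$ are counted by parking functions, cf.\ Proposition \ref{prop-constituents}. For instance, the multiplicity of the trivial representation is the Catalan number $\frac1{n+1}\binom{2n}n$. This part rests on Haiman's theorems \cite{Ha}.

For $n=2$ the representations $\bar\pi(\rb)$ occur in the mod $l$ cohomology of modular curves \cite{Em}, and for general $n$ they are used in Sorensen's work \cite{So} on Ihara's lemma. The closest earlier result is Helm's computation \cite{He1} of $\bar\pi(\rb)$ for $n=2$ and $l$ odd. It already uses Jacquet modules to distinguish extensions, and it proposes the case $n>2$ for study. Fibres of families at points of characteristic zero are treated in \cite[\S6.2]{EH}, \cite{Di} and \cite{Ba}. We know of no earlier counterexample to the conjecture, and of no earlier computation of $\bar\pi(\rb)$ for trivial $\rb$ with $n>2$ and $l\mid q-1$. Two questions are left open. We do not decide the conjecture in general for $n<e\cdot\min(7,N+1)$, and the finite set of primes excluded in \S\ref{para-trivial} is not made explicit.

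\section{Reminders on the correspondence in families}

We keep the notation $K,q,l,e,N$, and put $G_n=GL_n(K)$. Note that $N\geq l$. We fix a finite extension of $W(\Fl)[1/l]$ containing $q^{1/2}$ and the $N$-th roots of unity, and call $\OC$ its ring of integers. The letter $\Omega$ denotes an algebraically closed field of characteristic zero containing $\OC$.

\subsection{Jacquet and Whittaker functors}
\label{para-functors}

For a standard parabolic subgroup $P=P_{n_1,\dots,n_r}$ of $G_n$, we write $\ind_P$, or $\times$, for normalized induction, and $J_P$ for its left adjoint, the normalized Jacquet functor. We write $\Wh$ for the coinvariants under a fixed non-degenerate character of the upper unipotent subgroup, of $G_n$ or of a standard Levi subgroup. These functors are exact on smooth representations over $\OC$ and commute with change of coefficients. There is a natural isomorphism, cf.\ \cite[\S3]{He3},
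\begin{equation}\label{eq-heredity}
\Wh(\ind_PX)\simeq\Wh(X).
\end{equation}

Class field theory sends uniformizers to geometric Frobenius elements, and over $\Omega$ we use the unitary normalization of the Langlands correspondence. For $\sigma$ supercuspidal on $G_g$, put $\sigma\{t\}=\sigma\otimes|\det|^t$, and let $\mathrm{St}_s(\sigma)$ be the generalized Steinberg representation with support $\sigma,\sigma\{1\},\dots,\sigma\{s-1\}$. By \cite[\S9]{Ze},
\begin{equation}\label{eq-steinberg}
J_{P_{(s-t)g,tg}}\bigl(\mathrm{St}_s(\sigma)\bigr)=\mathrm{St}_{s-t}(\sigma\{t\})\otimes\mathrm{St}_t(\sigma).
\end{equation}
If $\sigma$ has parameter $r$, then $\mathrm{St}_s(\sigma)$ has parameter $\mathrm{Sp}_s(r)=r\oplus\dots\oplus r|\cdot|^{s-1}$. With these conventions the cokernel of the monodromy operator is $r$.

\subsection{Blocks and Gelfand--Graev representations}

Let $I^l$ be the kernel of the $l$-adic tame character of the inertia group; its pro-order is prime to $l$. A \emph{type} is an isomorphism class of finite-dimensional representations of $I^l$ over $\Fl$, or equivalently over $\OC$, which extend to the Weil group $W_K$. An admissible $A[G_n]$-module $V$ is \emph{co-Whittaker} if $\Wh(V)$ is free of rank one over $A$ and $\Wh$ kills no non-zero quotient of $V$.

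\begin{theo}[Helm, Helm--Moss]\label{theo-helm}
\begin{itemize}
\item[(i)] The category of smooth $\OC[G_n]$-modules is a product of blocks indexed by the types $\nu$ of dimension $n$. An irreducible $\Omega$-representation lies in the block given by the restriction of its parameter to $I^l$. Induction sends the block $(\nu_1,\dots,\nu_r)$ of a Levi subgroup into the block $\bigoplus\nu_i$.
\item[(ii)] The centre $Z_\nu$ of the block $\nu$ is reduced, flat and of finite type over $\OC$. It is the ring of conjugation invariant functions on the scheme of parameters of type $\nu$, and it acts on an irreducible $\Omega$-representation by evaluation at the parameter.
\item[(iii)] On the block $\nu$, the functor $\Wh$ is represented by the component $\Gamma_\nu$ of the Gelfand--Graev representation, and $\End(\Gamma_\nu)=Z_\nu$.
\item[(iv)] Let $A$ be a noetherian local $\OC$-algebra and $V$ a co-Whittaker $A[G_n]$-module in the block $\nu$. Then $Z_\nu$ acts on $V$ through a homomorphism $Z_\nu\to A$, and $V$ is a quotient of $\Gamma_\nu\otimes_{Z_\nu}A$.
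\end{itemize}
\end{theo}

See \cite{He2,He4,HM} for (i) and (ii), and \cite[\S3, Theorems 5.2 and 6.3]{He3} for (iii) and (iv). These results are stated there over $W(\Fl)$, and they pass to $\OC$ by extension of scalars.

\subsection{Families, lifts and the conjecture}
\label{para-families}

Let $A_0$ be a reduced, $l$-torsion free, complete noetherian local ring with finite residue field $k$ of characteristic $l$, and let $\rho:\Gal_K\to GL_n(A_0)$ be continuous. There is a unique admissible $A_0[G_n]$-module $\tilde\pi(\rho)$ such that:
\begin{itemize}
\item it is torsion free over $A_0$;
\item its fibre at each minimal prime is the contragredient of the representation which the generic correspondence of Breuil and Schneider attaches to the fibre of $\rho$;
\item the cosocle of $\tilde\pi(\rho)\otimes k$ is absolutely irreducible and generic, and is its only generic constituent.
\end{itemize}
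Uniqueness is proved in \cite{EH} and existence in \cite{HM}. This module is co-Whittaker once the residue field has been extended to $\Fl$, cf.\ \cite[\S7]{He3}.

For $\rb:\Gal_K\to GL_n(k)$, the representation $\bar\pi(\rb)$ is defined in \cite[Theorem 5.1.5]{EH}; see also \cite[\S1]{He1}. It has finite length, and its socle is absolutely irreducible, generic, and is its only generic constituent. When $\rho$ runs through the lifts of $\rb$ to rings of integers of finite extensions of $\Q_l$, the representations $(\tilde\pi(\rho)\otimes\Fl)^\vee$ embed in $\bar\pi(\rb)\otimes\Fl$, and their images span it.

\begin{conj}[Emerton--Helm]\label{conj}
For every deformation $\rho$ of $\rb$ to a ring $A_0$ as above, $\tilde\pi(\rho)\otimes k$ is a quotient of $\bar\pi(\rb)^\vee$.
\end{conj}

This is condition $(2')$ of the introduction of \cite{EH}, conjectured there to hold in general (Remark 1.2.2 of the arXiv version, where the roles of $p$ and $l$ are exchanged).

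It is convenient to extend scalars and to remove the contragredient. Choose a flat local homomorphism $A_0\to A$, where $A$ is a reduced complete noetherian local $\OC$-algebra with residue field $\Fl$. For instance, $(A_0\hat\otimes_{W(k)}W(\Fl))\otimes_{W(\Fl)}\OC$ will do. We call $\rho$, viewed over $A$, a \emph{family}. If $A_0$ is the ring of integers of a finite extension of $\Q_l$, we take for $A$ a discrete valuation ring and speak of a \emph{lift}. Put
$$V(\rho)=\bigl(\tilde\pi(\rho^\vee)\otimes_{A_0}A\bigr)\{c\},\qquad \Vb(\rho)=V(\rho)\otimes_A\Fl,\qquad \Pi(\rb)=\bigl(\bar\pi(\rb^\vee)^\vee\otimes_k\Fl\bigr)\{c\},$$
where the half-integer $c$, which depends only on $n$, converts the normalization of \cite{EH} into the unitary one.\footnote{If the correspondence is normalized with arithmetic Frobenius elements, one writes $\rho$ instead of $\rho^\vee$ here. This has no effect on the conjecture.} We shall use the following three consequences of the definitions.
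\begin{itemize}
\item[(F1)] $V(\rho)$ embeds in $\prod_\eta V(\rho)\otimes_A\Omega_\eta$, where $\eta$ runs through the minimal primes of $A$ and $\Omega_\eta$ is an algebraic closure of the residue field at $\eta$. If the Frobenius-semisimple Weil--Deligne representation of $\rho\otimes\Omega_\eta$ is $\bigoplus_i\mathrm{Sp}_{s_i}(r_i)$, then $V(\rho)\otimes\Omega_\eta$ is the product, in a suitable order, of the corresponding $\mathrm{St}_{s_i}(\sigma_i)$.
\item[(F2)] If $\rb$ has type $\nu$, then $V(\rho)$ is a quotient of $\Gamma_\nu\otimes_{Z_\nu}A$, where $Z_\nu\to A$ is evaluation at $\rho$. This follows from Theorem \ref{theo-helm}, the homomorphism being identified by (F1).
\item[(F3)] $\Pi(\rb)$ is co-Whittaker. It maps onto $\Vb(\rho)$ for every lift $\rho$ of $\rb$, and it embeds in a finite direct sum of such $\Vb(\rho)$.
\end{itemize}

\rem the conjecture holds for $\rho^\vee$ if and only if $\Vb(\rho)$ is a quotient of $\Pi(\rb)$. Indeed, the space of homomorphisms in question commutes with the extension from $k$ to $\Fl$, and a homomorphism is surjective exactly when its composite with the projection onto the cosocle is non-zero.

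\section{Jacquet modules of Whittaker lattices}

\subsection{Cyclicity}
\label{para-cyclic}

The next lemma is the integral form of a theorem of Bushnell and Henniart \cite{BH}. Together with (F2), it says that the Jacquet modules of $V(\rho)$ are again quotients of Gelfand--Graev representations.

\begin{lemm}\label{lem-cyclic}
Let $P=P_{n_1,\dots,n_r}$ and let $\nu_i$ be a type of dimension $n_i$. The $(\nu_1,\dots,\nu_r)$-component of $\Wh(J_P\Gamma_\nu)$ is zero unless $\nu=\bigoplus\nu_i$. In that case it is free of rank one over $\bigotimes Z_{\nu_i}$, and $z\in Z_\nu$ acts on it as the function $(\phi_1,\dots,\phi_r)\mapsto z(\phi_1\oplus\dots\oplus\phi_r)$.
\end{lemm}

\begin{proof}
Let $X$ lie in the block $(\nu_1,\dots,\nu_r)$. The space $\Hom(J_P\Gamma_\nu,X)=\Hom(\Gamma_\nu,\ind_PX)$ vanishes unless $\nu=\bigoplus\nu_i$. In that case it is $\Wh(X)$, by \eqref{eq-heredity}. Applying Theorem \ref{theo-helm} (iii) to one factor at a time, we also have $\Wh(X)=\Hom(\bigotimes\Gamma_{\nu_i},X)$. By Yoneda's lemma, the component of $J_P\Gamma_\nu$ is $\bigotimes\Gamma_{\nu_i}$, whose image under $\Wh$ is $\bigotimes Z_{\nu_i}$.

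The element $z$ acts through some $z'\in\bigotimes Z_{\nu_i}$. Taking for $X$ an irreducible generic $\Omega$-representation, we see that $z'$ acts on $X$ by the scalar by which $z$ acts on $\ind_PX$. This determines $z'$, by Theorem \ref{theo-helm} (ii).
\end{proof}

\subsection{Definition of the functor $D$}
\label{para-D}

Let $K'/K$ be unramified of degree $e$, and let $U'$ be the largest subgroup of $\OC_{K'}^\times$ of pro-order prime to $l$. It is the image of $I^l$ in $K'^\times$. The group $K'^\times/U'\simeq\Z\times\Z/N$ is generated by a uniformizer $\varpi$ of $K$ and a root of unity $\gamma$ of order $N$. With $x=[\varpi]-1$ and $y=[\gamma]-1$, put
$$\Lambda=\OC[K'^\times/U'],\qquad \Lambda_A=\Lambda\otimes_\OC A,\qquad \Lb=\Lambda\otimes_\OC\Fl=\Fl[x,(1+x)^{-1},y]/(y^N).$$
Let $\mf=(x,y)\subset\Lb$. We identify $A$-valued characters of $K'^\times/U'$ with $A$-algebra homomorphisms $\Lambda_A\to A$, and we view $\Lambda$-modules as representations of $W_{K'}$.

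Fix a character $\theta:K'^\times\to\OC^\times$ of order $p$ whose restriction to $U'$ is non-trivial and has $e$ distinct Galois conjugates. To get one, choose a generator $\beta\neq0$ of $\mathbb F_{q^e}$ over $\mathbb F_q$ and a non-trivial character $\psi$ of $\mathbb F_p$. Put $\theta(1+\varpi a)=\psi(\tr_{\mathbb F_{q^e}/\mathbb F_p}\beta\bar a)$, and let $\theta$ be trivial on $\varpi$ and on the roots of unity of order prime to $p$. When $e=1$ we also allow $\theta=1$.

We write $\Ind$ for induction from $K'$ to $K$, and $\tau$ for the type of $\Ind\theta$. In a parameter of type $\tau$, over any base, the $\theta$-eigenspace of $I^l$ is a line stable under $W_{K'}$. So the parameter is locally isomorphic to $\Ind(\theta\chi)$, for a unique character $\chi$ of $K'^\times/U'$. Theorem \ref{theo-helm} then gives
$$Z_\tau=\Lambda.$$
The irreducible $\Omega$-representations of the block $\tau$ are the supercuspidal representations $\sigma_\chi$ with parameter $\Ind(\theta\chi)$, and $\Lambda$ acts on $\sigma_\chi$ through $\chi$.

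\begin{defi}
Let $n>e$. For a smooth $A[G_n]$-module $V$, take the component of $J_{P_{n-e,e}}(V)$ on which the factor $G_e$ acts through the block $\tau$. We denote by $D(V)$ its image under $\Wh$. It is a $\Lambda_A$-module.
\end{defi}

The functor $D$ is exact and commutes with change of coefficients.

\begin{lemm}\label{lem-generic}
Let $X=\mathrm{St}_{s_1}(\sigma_1)\times\dots\times\mathrm{St}_{s_r}(\sigma_r)$ over $\Omega$. Then $D(X)$ has a filtration with one graded piece for each $i$ such that $\sigma_i$ is of the form $\sigma_{\chi_i}$. This piece is a line on which $\Lambda$ acts through $\chi_i$. The Bernstein centre of $G_{n-e}$ acts on it through the supercuspidal support of $X$ with one copy of $\sigma_i$ removed.
\end{lemm}

\begin{proof}
By the geometric lemma and \eqref{eq-steinberg}, $J_{P_{n-e,e}}(X)$ is filtered by representations $X'\otimes X''$, where $X'=\prod_i\mathrm{St}_{s_i-t_i}(\sigma_i\{t_i\})$ and $X''=\prod_i\mathrm{St}_{t_i}(\sigma_i)$. All irreducible $\Omega$-representations of the block $\tau$ are supercuspidal. So $X''$ contributes only if it is a single $\sigma_i$, of the form $\sigma_{\chi_i}$. In that case $\Wh(X'\otimes X'')$ is a line, by \eqref{eq-heredity}.
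\end{proof}

\subsection{The case of lifts}
\label{para-lifts}

Let $H$ be the kernel of $W_{K'}\to K'^\times/U'$. It is an open subgroup of the inertia group, and it contains $I^l$. For a representation $\rho$ over $A$, let $M(\rho)$ be the module of $H$-coinvariants of $\theta^{-1}\otimes\rho|_{W_{K'}}$. It is a finitely generated $\Lambda_A$-module. Both $M(\rho)$ and its zeroth Fitting ideal $\Fitt M(\rho)\subset\Lambda_A$ commute with change of coefficients.

\begin{prop}\label{prop-fitting}
Let $\rho$ be a family with reduction $\rb$, and let $m$ be the multiplicity of $\theta$ in $\rb|_{I^l}$. Then $\Fitt M(\rb)$ kills $D(\Vb(\rho))$. If $\rho$ is a lift, then moreover $\dim D(\Vb(\rho))\leq m$.
\end{prop}

\begin{proof}
Fix a minimal prime $\eta$ of $A$ and use the notation of (F1). An open subgroup of inertia acts trivially on $M(\rho\otimes\Omega_\eta)$, so this module may be computed on the cokernel of the monodromy operator. The constituents of that cokernel are the $r_i$. The group $H$ acts on it through a finite quotient, so that taking coinvariants is exact.

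By Frobenius reciprocity, $M(r_i)$ is zero unless $r_i=\Ind(\theta\chi_i)$ for some character $\chi_i$ of $\Lambda$, in which case $M(r_i)=\chi_i$. Comparing with Lemma \ref{lem-generic}, we find that the $\Lambda_{\Omega_\eta}$-modules $M(\rho)\otimes\Omega_\eta$ and $D(V(\rho))\otimes\Omega_\eta$ have the same constituents $\chi_i$, with the same multiplicities. There are at most $m$ of them.

The ring $\Lambda_{\Omega_\eta}$ is a product of $N$ principal ideal domains. The Fitting ideal of the first module is therefore $\prod_i\ker\chi_i$, and this ideal kills the second module. By (F1) and exactness, $D(V(\rho))$ embeds in the product of its fibres at the $\eta$. Hence $\Fitt M(\rho)$ kills $D(V(\rho))$, and the first assertion follows by reduction.

If $\rho$ is a lift, $D(V(\rho))$ is torsion free of rank at most $m$ over a discrete valuation ring. This gives the second assertion.
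\end{proof}

For an ideal $\jf$ of $\Lb$, let $\jf^{[m]}$ be the intersection of the ideals of colength at most $m$ which contain $\jf$.

\begin{coro}\label{coro-lifts}
With $m$ as above and $\jf=\Fitt M(\rb)$, the ideal $\jf^{[m]}$ kills $D(\Pi(\rb))$.
\end{coro}

\begin{proof}
Let $\rho$ be a lift. The annihilator of any vector of $D(\Vb(\rho))$ contains $\jf$ and has colength at most $m$, so it contains $\jf^{[m]}$. By (F3), $D(\Pi(\rb))$ embeds in a sum of such modules.
\end{proof}

\rem no classification of the lifts is needed. They may be non-semisimple, have monodromy, or have irreducible constituents of dimension greater than $e$.

\subsection{The case of generically split families}

In the rest of \S2 and in \S3, a summand $1^{\oplus(n-me)}$ denotes the trivial representation of that dimension. If $\theta=1$ we require $n=m$, so that this summand is absent.

\begin{prop}\label{prop-split}
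Let $\rho$ be a family over $A$, and let $\chi_1,\dots,\chi_m:\Lambda_A\to A$ be characters, with $m\geq2$. Suppose that at each minimal prime $\eta$ the $\chi_i$ are pairwise distinct and that
$$\rho\otimes\Omega_\eta\simeq\Ind(\theta\chi_1)\oplus\dots\oplus\Ind(\theta\chi_m)\oplus1^{\oplus(n-me)}.$$
Then $D(V(\rho))\simeq\Lambda_A/\bigcap_i\ker\chi_i$.
\end{prop}

\begin{proof}
Write the type of $\rho$ as $\nu'\oplus\tau$. By (F2) and Lemma \ref{lem-cyclic}, $D(V(\rho))$ is a cyclic module over $Z_{\nu'}\otimes\Lambda_A$. Let $\delta_i:Z_{\nu'}\to A$ be evaluation at $\bigoplus_{j\neq i}\Ind(\theta\chi_j)\oplus1^{\oplus(n-me)}$. As the $\chi_i$ are distinct at $\eta$, Lemma \ref{lem-generic} shows that $D(V(\rho))\otimes\Omega_\eta$ is the direct sum of the characters $\delta_i\otimes\chi_i$. By (F1), $D(V(\rho))$ is therefore isomorphic to the image of
$$(\delta_i\otimes\chi_i)_i:\ Z_{\nu'}\otimes\Lambda_A\longrightarrow A^m.$$
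It remains to show that, for $z\in Z_{\nu'}$, the element $(\delta_i(z))_i$ lies in the image of $\Lambda_A$.

Evaluating $z$ at the parameter built in the same way from $m-1$ universal characters gives a symmetric tensor in $\Lambda^{\otimes(m-1)}$, whose value at $(\chi_j)_{j\neq i}$ is $\delta_i(z)$. Since $\Lambda$ is free over $\OC$, this tensor is a linear combination of orbit sums of tensors of basis elements. If $\lambda_1,\dots,\lambda_s$ are the basis elements which occur, each orbit sum is a coefficient of the polynomial $(1+\sum_aT_a\lambda_a)^{\otimes(m-1)}$ in indeterminates $T_a$. Put $Q=\prod_{j=1}^m\bigl(1+\sum_aT_a\chi_j(\lambda_a)\bigr)$, which has coefficients in $A$. In $A[[T_1,\dots,T_s]]$ we have
$$\prod_{j\neq i}\Bigl(1+\sum_aT_a\chi_j(\lambda_a)\Bigr)=\chi_i\Bigl(Q\cdot\bigl(1+\sum_aT_a\lambda_a\bigr)^{-1}\Bigr).$$
So each coefficient of the left-hand side is $\chi_i(\lambda)$ for some $\lambda\in\Lambda_A$ independent of $i$, as required.
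\end{proof}

\section{Study of the special fibre of two families}

\subsection{Inductive construction of families}

We add characters one at a time, in such a way that the intersection in Proposition \ref{prop-split} becomes a product. The point is that products of ideals commute with reduction, whereas intersections do not.

\begin{lemm}\label{lem-product}
Let $A$ be a complete noetherian local ring, flat over $\OC$. Let $\chi_1,\dots,\chi_r:\Lambda_A\to A$ be characters with trivial reduction, and put $\af=\bigcap_i\ker\chi_i$. Define $A'$ and $\chi:\Lambda_{A'}\to A'$ in one of the following two ways:
\begin{itemize}
\item[(a)] $A'=A[[t]][s]/((1+s)^N-1)$, with $\chi(x)=t$ and $\chi(y)=s$;
\item[(b)] $A'=A[[t]]$, with $\chi(x)=t$ and $\chi(y)=c$. Here $1+c\in\OC$ is an $N$-th root of unity, and we assume that every $\chi_i(y)$ lies in $\OC$ and differs from $c$.
\end{itemize}
Then the intersection in $\Lambda_{A'}$ of the kernels of $\chi_1,\dots,\chi_r,\chi$ is $\af\cdot\ker\chi$.
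\end{lemm}

\begin{proof}
As $A'$ is flat over $A$, the intersection of the first $r$ kernels is $\af'=\af\Lambda_{A'}$. We must show that $\af'\cap\ker\chi=\af'\ker\chi$.

In case (a), $\chi$ makes $A'$ a flat $\Lambda_A$-algebra. The sequence $0\to\ker\chi\to\Lambda_{A'}\to A'\to0$ thus remains exact after tensoring over $\Lambda_A$ with $\Lambda_A/\af$, which is the assertion.

In case (b), put $E=\Lambda_A/\af\subset A^r$. This is a complete local ring, finite over $A$, with $x$ in its maximal ideal. We have $\Lambda_{A'}/\af'=E[[t]]$. In this ring $x-t$ is not a zero divisor, and the quotient by $x-t$ is $E$. Moreover $y-c$ is not a zero divisor in $E$, because its components $\chi_i(y)-c$ are non-zero elements of $\OC$.

Now let $f=(x-t)g+(y-c)h$ be an element of $\ker\chi$ lying in $\af'$. The image of $h$ in $E$ is zero, so $h=(x-t)h'+\alpha$ with $\alpha\in\af'$. Then
$$f=(x-t)\bigl(g+(y-c)h'\bigr)+(y-c)\alpha,$$
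which forces $g+(y-c)h'\in\af'$. Hence $f\in\af'\ker\chi$.
\end{proof}

\subsection{A family over a power series ring}

Assume $N\geq4$ and $n\geq7e$. Choose distinct $c_0,c_1,c_2,c_3\in\OC$ with $(1+c_j)^N=1$, and put $a_j=jl$ for $j=0,1,2$. Over $A=\OC[[t_1,t_2]]$, consider the seven characters
$$\begin{array}{c|ccccccc}
&\chi_1&\chi_2&\chi_3&\chi_4&\chi_5&\chi_6&\chi_7\\ \hline
x&a_0&a_1&a_2&a_0&a_1&t_1&t_2\\
y&c_0&c_0&c_0&c_1&c_1&c_2&c_3
\end{array}$$
The first five are defined over $\OC$. They are arranged as in Hartshorne's lifting of a monomial ideal to a set of points \cite{Hart}. Let $\af\subset\Lambda$ be the intersection of their kernels, and let $E=\Lambda/\af$, which is free of rank $5$ over $\OC$. The ideal $\af$ contains
$$(x-a_0)(x-a_1)(x-a_2),\qquad(x-a_0)(x-a_1)(y-c_0),\qquad(y-c_0)(y-c_1).$$
The quotient of $\OC[x,y]$ by these three polynomials is a local ring spanned by $1,x,x^2,y,xy$. It maps onto $E$, so it equals $E$. Consequently $\af\Lb=(x^3,x^2y,y^2)$. We put
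$$\rho=\Ind\Bigl(\theta\otimes\bigl((E\otimes_\OC A)\oplus\chi_6\oplus\chi_7\bigr)\Bigr)\oplus1^{\oplus(n-7e)}.$$
As $x$ acts topologically nilpotently, $\rho$ extends continuously to $\Gal_K$. It is defined over $A_0=\OC_0[[t_1,t_2]]$, where $\OC_0$ is the ring of integers of $\Q_l(\mu_{pN})$, so it is a family in the sense of \S\ref{para-families}.

\begin{prop}\label{prop-seven}
The element $x^3y$ kills $D(\Pi(\rb))$ but does not kill $D(\Vb(\rho))$.
\end{prop}

\begin{proof}
We have $M(\rb)=\Lb/\af\Lb\oplus\Lb/\mf\oplus\Lb/\mf$. Its Fitting ideal is
$$\jf=(x^3,x^2y,y^2)\,\mf^2=(x^5,\ x^4y,\ x^2y^2,\ xy^3,\ y^4).$$
Applying Lemma \ref{lem-product} (b) twice gives $\bigcap_{i=1}^7\ker\chi_i=\af\cdot\ker\chi_6\cdot\ker\chi_7$. By Proposition \ref{prop-split}, it follows that
$$D(\Vb(\rho))\simeq\Lb/\jf.$$
This module has dimension $12$, and $u=x^3y$ does not kill it.

By Corollary \ref{coro-lifts}, it now suffices to show that $u\in\jf^{[7]}$. Give $x$ the weight $5$ and $y$ the weight $7$. The monomials outside $\jf$ are the divisors of $x^4$, $u$, $xy^2$ and $y^3$, which have weights $20$, $22$, $19$ and $21$. So every monomial of weight greater than $22$ lies in $\jf$.

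Let $\bff\supset\jf$ have colength at most $7$. Some non-trivial linear combination $f$ of the eight divisors of $u$ then lies in $\bff$. These divisors have the distinct weights $0,5,10,15,7,12,17,22$. Let $v$ be the one of least weight which occurs in $f$. Then $(u/v)f$ is the sum of a non-zero scalar multiple of $u$ and of terms of weight greater than $22$. Hence $u\in\bff$.
\end{proof}

\subsection{A family with semisimple reduction}

Now let $N$ be arbitrary, and assume $m>N$ and $n\geq me$. Put
$$A=\OC[[t_1,\dots,t_m]][s_1,\dots,s_m]\big/\bigl((1+s_i)^N-1\bigr)_{1\leq i\leq m}.$$
This ring is complete, local, reduced and flat over $\OC$. Define $\chi_i$ by $\chi_i(x)=t_i$ and $\chi_i(y)=s_i$, and let
$$\rho=\Ind(\theta\chi_1)\oplus\dots\oplus\Ind(\theta\chi_m)\oplus1^{\oplus(n-me)}.$$
It is defined over the analogous ring with coefficients in the integers of $\Q_l(\mu_p)$, so it is a family.

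\begin{prop}\label{prop-semisimple}
The element $u=x^{m-\lceil m/N\rceil}y$ kills $D(\Pi(\rb))$ but does not kill $D(\Vb(\rho))$.
\end{prop}

\begin{proof}
Here $M(\rb)=(\Lb/\mf)^{\oplus m}$, with Fitting ideal $\jf=\mf^m$. Lemma \ref{lem-product} (a) and Proposition \ref{prop-split} give $D(\Vb(\rho))\simeq\Lb/\mf^m$. Since $m>N\geq2$, the monomial $u$ has degree less than $m$ and is not divisible by $y^N$. So it is non-zero in this quotient.

Let $R$ be a quotient of $\Lb/\jf$ of dimension $m'\leq m$. The $N$ modules $y^iR/y^{i+1}R$, for $0\leq i<N$, are quotients of $R/yR$, and their dimensions add up to $m'$. Hence
$$\dim yR\leq m'-\lceil m'/N\rceil\leq m-\lceil m/N\rceil.$$
As $x$ acts nilpotently on $yR$, we get $u=0$ in $R$. Thus $u\in\jf^{[m]}$, and Corollary \ref{coro-lifts} applies.
\end{proof}

\subsection{The conjecture of Emerton and Helm is false}

\begin{theo}\label{theo-main}
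For every $p$-adic field $K$, every prime $l\neq p$ and every $n\geq e\cdot\min(7,N+1)$, Conjecture \ref{conj} fails for $GL_n(K)$. More precisely:
\begin{itemize}
\item[(i)] if $N\geq4$, for instance if $l\geq5$, and $n\geq7e$, it fails for a deformation over $\OC_0[[t_1,t_2]]$, where $\OC_0$ is the ring of integers of a finite extension of $\Q_l$;
\item[(ii)] if $n\geq(N+1)e$, it fails for a semisimple $\rb$;
\item[(iii)] if $l$ divides $q-1$ and $n>N$, it fails for the trivial representation $\rb$.
\end{itemize}
\end{theo}

\begin{proof}
A surjection $\Pi(\rb)\to\Vb(\rho)$ would induce a surjection of $\Lb$-modules $D(\Pi(\rb))\to D(\Vb(\rho))$. Propositions \ref{prop-seven} and \ref{prop-semisimple} rule this out for the two families above, so their duals are counterexamples. The first family gives (i). The second gives (ii) with $m=N+1$, and (iii) with $\theta=1$ and $m=n$. The general bound follows from (i) if $N\geq7$, and from (ii) otherwise.
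\end{proof}

\noindent\textit{Example:} take $K=\Q_3$, $l=2$ and $\rb$ trivial of dimension $3$. For the sum $\rho$ of three universal characters, $D(\Vb(\rho))$ has basis $1,x,x^2,y,xy$, while $xy$ acts as zero on $D(\Pi(\rb))$.

\section{Study of the trivial representation in the classical limit case}
\label{para-trivial}

In this section $q\equiv1\bmod l$ and $l>n\geq2$, and $\rb$ is the trivial representation of dimension $n$. Thus $e=1$, $K'=K$ and $N>n$. We choose $q^{1/2}\equiv1$, so that the twist $\{c\}$ is trivial modulo $l$. We write $\Sigma_n$ for the symmetric group, $B$ for the standard Borel subgroup, and $Z_n$, $\Gamma_n$ for the objects of Theorem \ref{theo-helm} attached to the trivial type of dimension $n$. In particular $Z_1=\Lambda$. The generators of the $i$-th factor of $\Lambda^{\otimes n}$ are denoted by $x_i,y_i$.

We need two facts due to Vign\'eras \cite{V1,V2}, which are recalled in \cite[\S\S1.3 and 2.4]{Bo}.
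\begin{itemize}
\item As $l>n$, every irreducible $\Fl$-representation in the block of trivial type has a cuspidal support made of characters. So $J_B$ kills no non-zero $\Fl$-representation of this block.
\item The irreducible constituents of $1\times\dots\times1$ are in bijection with the irreducible representations of $\Sigma_n$, compatibly with induction. The trivial and Steinberg representations correspond to the trivial and sign characters.
\end{itemize}

\subsection{Diagonal coinvariants}

For a $\Z[1/n!]$-algebra $R$, put
$$DR_n(R)=R[x_1,y_1,\dots,x_n,y_n]\Big/\Bigl(\sum_ix_i^ay_i^b\Bigr)_{a+b>0},\qquad C_n(R)=R[y_1,\dots,y_n]\Big/\Bigl(\sum_iy_i^b\Bigr)_{b>0}.$$
The second ring is free of rank $n!$ over $R$. The first is finite over $R$, since $x_i^n=y_i^n=0$ in it. The \emph{diagonal harmonics} are the polynomials orthogonal to the ideal defining $DR_n(\Q)$, for the pairing $(F,h)\mapsto(F(\partial_x,\partial_y)h)(0)$. A \emph{parking function} is a sequence of $n$ positive integers whose increasing rearrangement has $i$-th term at most $i$.

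\begin{theo}[Haiman \cite{Ha}]\label{theo-haiman}
\begin{itemize}
\item[(i)] The representation $DR_n(\Q)$ of $\Sigma_n$ is the sign twist of the permutation representation on parking functions. Its dimension is $(n+1)^{n-1}$.
\item[(ii)] (Theorem 4.2 of loc.\ cit.) The diagonal harmonics are generated by the Vandermonde determinant $\Delta(y)$ under the commuting operators $\partial_{y_i}$ and $E_j=\sum_ix_i\partial_{y_i}^j$, for $1\leq j<n$.
\end{itemize}
\end{theo}

For $f=b_1T+\dots+b_{n-1}T^{n-1}\in R[T]$, the substitution $x_i\mapsto f(y_i)$ defines a surjection $\Phi_f:DR_n(R)\to C_n(R)$.

\begin{lemm}\label{lem-curves}
There is a finite set of primes $S_n$, containing all primes up to $n$, with the following property. For $l\notin S_n$, the module $DR_n(\Z_{(l)})$ is free, and the kernels of the $\Phi_f$ on $DR_n(\Fl)$ have zero intersection.
\end{lemm}

\begin{proof}
Treating the $b_j$ as indeterminates gives a map $\Phi:DR_n(R)\to C_n(R)[b_1,\dots,b_{n-1}]$. We first show that it is injective for $R=\Q$. Let $F$ be a polynomial with $\Phi(F)=0$. For $g\in\Q[y_1,\dots,y_n]$ and rational $b_j$, put
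$$h=\exp\Bigl(\sum_jb_jE_j\Bigr)g(\partial_y)\Delta=\exp\Bigl(\sum_ix_if(\partial_{y_i})\Bigr)g(\partial_y)\Delta.$$
The ideal defining $C_n(\Q)$ kills $\Delta$. Therefore
$$\bigl(F(\partial_x,\partial_y)h\bigr)\big|_{x=0}=F\bigl(f(\partial_y),\partial_y\bigr)\,g(\partial_y)\Delta=0.$$
By Theorem \ref{theo-haiman} (ii), these $h$ span the diagonal harmonics. So $F=0$ in $DR_n(\Q)$.

Over $\Z[1/n!]$, the source of $\Phi$ is finitely generated, and its image lies in the free module of finite rank formed by the polynomials of some bounded degree in the $b_j$. After inverting finitely many more primes, the source is free and $\Phi$ is a split injection. It then stays injective over $\Fl$. The lemma follows because $\Fl$ is infinite.
\end{proof}

\subsection{The Jacquet module}

\begin{lemm}\label{lem-centre}
For $d\leq n$, evaluation at sums of characters identifies $Z_d$ with $(\Lambda^{\otimes d})^{\Sigma_d}$. This algebra is generated by the functions $\phi\mapsto\tr\phi(w)$, for $w\in W_K$.
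\end{lemm}

\begin{proof}
As $q\equiv1\bmod l$, the order of $q$ modulo any power of $l$ is a power of $l$. So the dimension of an irreducible $\Omega$-representation of $W_K/I^l$ is a power of $l$. Since $d<l$, every semisimple parameter of dimension $d$ and trivial type is a sum of characters. As $Z_d$ is reduced and flat, the evaluation map is injective. The trace functions map to the sums $\sum_i[\lambda]_i$, for $\lambda\in K^\times/U'$. These generate the symmetric tensors, by Newton's formulas, because $d!$ is invertible.
\end{proof}

Let $\nf\subset Z_n$ be the maximal ideal defined by $\rb$, and put $\Xi=\Gamma_n/\nf\Gamma_n$. Since $N>n$, we have $\Lambda^{\otimes n}/\nf\Lambda^{\otimes n}=DR_n(\Fl)$. For a composition $\mu$ of $n$, with Young subgroup $\Sigma_\mu$, Lemmas \ref{lem-cyclic} and \ref{lem-centre} give $\Wh(J_{P_\mu}\Gamma_n)\simeq(\Lambda^{\otimes n})^{\Sigma_\mu}$. Taking $\Sigma_\mu$-invariants is exact, so
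\begin{equation}\label{eq-xi}
\Wh(J_{P_\mu}\Xi)\simeq DR_n(\Fl)^{\Sigma_\mu},\qquad\text{and in particular}\qquad J_B(\Xi)\simeq DR_n(\Fl).
\end{equation}

\begin{theo}\label{theo-trivial}
Suppose that $l$ divides $q-1$, that $l\notin S_n$, and that $\rb$ is trivial of dimension $n$. Then $\Pi(\rb)\simeq\Xi$. Its Jacquet module $J_B(\Pi(\rb))$ is $DR_n(\Fl)$, of dimension $(n+1)^{n-1}$, and Conjecture \ref{conj} holds for every deformation of $\rb$.
\end{theo}

\begin{proof}
By (F2), $\Vb(\rho)$ is a quotient of $\Xi$ for every family $\rho$ deforming $\rb$. In view of \eqref{eq-xi}, Theorem \ref{theo-haiman} and Lemma \ref{lem-curves}, it is therefore enough to prove the first assertion. By (F3), $\Pi(\rb)$ is co-Whittaker and killed by $\nf$. So it is a quotient $\Xi/X$, and we must show that $X=0$.

Let $f=b_1T+\dots+b_{n-1}T^{n-1}\in\Fl[T]$, and let $\tilde f$ be obtained by taking Teichm\"uller representatives of the coefficients. As $N>n$, we can choose distinct $c_1,\dots,c_n$ with $(1+c_i)^N=1$. Define $\chi_i$ by $\chi_i(y)=c_i$ and $\chi_i(x)=\tilde f(c_i)$. Then $\rho_f=\bigoplus_i\chi_i$ is a lift of $\rb$.

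By (F2) and Lemma \ref{lem-cyclic}, $J_B(V(\rho_f))$ is cyclic over $\Lambda^{\otimes n}$. By (F1), it is a lattice in the sum of the $n!$ distinct characters obtained by permuting $\chi_1\otimes\dots\otimes\chi_n$. It is thus isomorphic to the image of $\Lambda^{\otimes n}$ in $\OC^{n!}$ under these characters. In this image $x_i=\tilde f(y_i)$, and the elementary symmetric functions of the $y_i$ equal those of the $c_i$. These relations already define a local ring which is free of rank $n!$ over $\OC$, so there are no others. Reducing, we obtain
$$J_B(\Vb(\rho_f))\simeq DR_n(\Fl)/\ker\Phi_f.$$

By (F3), $\Xi/X$ maps onto $\Vb(\rho_f)$. Comparing annihilators, we see that the ideal $J_B(X)$ of $DR_n(\Fl)$ is contained in $\ker\Phi_f$. This holds for all $f$, so $J_B(X)=0$ by Lemma \ref{lem-curves}. Hence $X=0$.
\end{proof}

\rem some condition on $l$ is necessary, by Theorem \ref{theo-main} (iii). The appearance of Haiman's ring is in keeping with Ginzburg's work \cite{Gi} on the isospectral commuting variety, since for $q=1$ the relation between Frobenius and tame inertia is that of two commuting matrices.

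\subsection{Irreducible constituents}

\begin{prop}\label{prop-constituents}
Under the hypotheses of Theorem \ref{theo-trivial}, the class of $\bar\pi(\rb)\otimes\Fl$ in the Grothendieck group corresponds to the permutation representation of $\Sigma_n$ on parking functions. In particular, the trivial representation of $G_n$ occurs in it with multiplicity $\frac1{n+1}\binom{2n}n$.
\end{prop}

\begin{proof}
Every constituent of $J_B(\Xi)$ is the trivial character, so every constituent of $\Xi$ occurs in $1\times\dots\times1$. For a virtual sum $Y$ of such constituents, let $[Y]$ be the corresponding virtual representation of $\Sigma_n$. We claim that
$$\dim\Wh(J_{P_\mu}Y)=\dim\bigl([Y]\otimes\mathrm{sgn}\bigr)^{\Sigma_\mu}.$$
The representations induced from the sign characters of the Young subgroups $\Sigma_\kappa$ span the Grothendieck group of $\Sigma_n$. So it suffices to treat a product $Y$ of Steinberg representations of sizes $\kappa_1,\kappa_2,\dots$ In that case both sides equal the number of double cosets $\Sigma_\mu\backslash\Sigma_n/\Sigma_\kappa$, by the geometric lemma and by Mackey's formula respectively.

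A representation of $\Sigma_n$ is determined by the dimensions of its invariants under the $\Sigma_\mu$. For $DR_n$ these dimensions are the same over $\Fl$ as over $\Q$, by Lemma \ref{lem-curves}. Then \eqref{eq-xi} and Theorem \ref{theo-haiman} (i) show that $[\Xi]$ is the permutation representation on parking functions. The classes of products of Steinberg representations are self-dual, so the same holds for $\Xi^\vee=\bar\pi(\rb)\otimes\Fl$. Finally, the number of $\Sigma_n$-orbits of parking functions is the Catalan number.
\end{proof}

\noindent\textit{Example:} for $n=2$ we find the Steinberg representation once and the trivial representation twice, in agreement with \cite[\S4]{He1}. For $n=3$ the length is $11$: the Steinberg representation occurs once, and each of the two other irreducible constituents of $1\times1\times1$ occurs five times.

\end{document}
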